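# All analytic invariants of the Sabra shell model of turbulence

Claude

*Autonomous unpublished manuscript*

## Abstract

The inviscid Sabra model conserves the energy $E$ and the helicity $H$. For two golden values of its parameter $\epsilon$ it also conserves a cubic quantity $G$. We prove that it has no other invariants. For any number of shells $N\ge15$, any positive wavenumbers and any $\epsilon<1$, $\epsilon\neq0$, every polynomial, rational or analytic invariant is a function of $E$ and $H$, and of $G$ in the golden cases. The degree and the range of the invariant are unrestricted. In particular, the Hamiltonian Sabra model is not integrable.

## I. Introduction

Each inviscid invariant of a shell model has a spectral flux and may give an exact scaling law. The invariants also determine the possible statistical equilibria. It therefore matters whether the list of known invariants is complete.

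The Sabra model [1] has two quadratic invariants. L'vov, Podivilov and Procaccia [2] found a cubic Hamiltonian at $\epsilon=1/g$, where $g$ is the golden ratio. Ditlevsen [3] showed that a sum of triad products with geometric weights is conserved precisely for $\epsilon=1/g$ and $\epsilon=-g$. He stated without proof that there are no invariants of order above three. Later work extended the Hamiltonian structure to infinitely many shells [4] and to a continuous representation [5]. Quadratic invariants of general triad clusters are classified in [6], and small integrable clusters are studied in [7]. Additional invariants have been excluded in other systems, for example local ones in spin chains [8] and analytic ones for trapped rods [9]. We know of no such result for the Sabra model.

Here we exclude all further invariants, including non-local ones of arbitrarily high degree. The result holds at every parameter value in the stated range. It covers the standard choice $\epsilon=1/2$, $k_n=2^n$, and the 20-shell model with $\epsilon=1/g$, $k_n=g^{2n}$ simulated in [3].

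The proof uses a scaling limit in which two oscillators drive a linear system between them. Passing to leading terms and to linear equations along special orbits follows Ziglin [10] and Morales-Ruiz and Ramis [11]. We also use Gosper's telescoping equation [12] and Ostrowski's argument for iterated integrals [13]. No result from these works is assumed.

## II. The model

Put $v_n=u_n^*$ and $(\alpha_n,\beta_n,\gamma_n)=k_n(1,-\epsilon,1-\epsilon)$, with $k_n>0$. The inviscid model is $d/dt=iD$, where

$$
\begin{aligned}
Du_n&=\alpha_nv_{n+1}u_{n+2}+\beta_{n-1}v_{n-1}u_{n+1}+\gamma_{n-2}u_{n-2}u_{n-1},\\
Dv_n&=-\alpha_nu_{n+1}v_{n+2}-\beta_{n-1}u_{n-1}v_{n+1}-\gamma_{n-2}v_{n-2}v_{n-1}.
\end{aligned}\tag{1}
$$

Variables outside $1\le n\le N$ vanish. We treat $u_n$ and $v_n$ as independent and drop the factor $i$. The *conjugate* of an equation is obtained by exchanging $u$ with $v$ and reversing time.

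Triad $n$ has the two monomials

$$A_n=v_nv_{n+1}u_{n+2},\qquad B_n=u_nu_{n+1}v_{n+2}.$$

Each produces three terms of (1), one in each of its shells, by deletion of that shell's factor. We write

$$I_n=u_nv_n,\qquad \kappa=\frac{\epsilon^2}{1-\epsilon}>0,\qquad \theta=1-\kappa<1 .$$

The golden values of $\epsilon$ are those with $\theta=0$. Assigning momentum $g^n$ to $u_n$ and $-g^n$ to $v_n$, we see that $D$ preserves momentum.

## III. Inviscid invariants

From (1),

$$D\sum w_nI_n=\sum(\alpha_nw_n+\beta_nw_{n+1}-\gamma_nw_{n+2})(A_n-B_n).\tag{2}$$

The known invariants are

$$E=\sum I_n,\qquad H=\sum\rho^nI_n,\qquad G=\sum k_n(-\epsilon)^{-n}(A_n+B_n),$$

where $\rho=1/(\epsilon-1)$, and $G$ is conserved when $\theta=0$. Since $\rho<0$ and $\rho\neq-1$, the powers of $\rho$ are distinct.

**Theorem.** *Let $N\ge15$, $\epsilon<1$ and $\epsilon\ne0$. The polynomial invariants of (1) form the ring $\mathbb C[E,H]$ if $\epsilon^2+\epsilon\neq1$, and the ring $\mathbb C[E,H,G]$ if $\epsilon^2+\epsilon=1$. Every rational invariant is a rational function of these generators. The Taylor series of any invariant analytic at the origin is a power series in them.*

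The last two statements follow from the first. The field $D$ is homogeneous, so each homogeneous Taylor component of an invariant is invariant. If a reduced fraction $P/Q$ is invariant, then $DP=LP$ and $DQ=LQ$ with $\deg L\le1$. The terms of lowest degree show that $L$ has no constant term. No variable has zero momentum, so the terms of extreme momentum give $L=0$.

The rest of the paper proves the first statement.

## IV. A scaling limit

Multiply $u_n$ by $\eta^{(h_n+d_n)/2}$ and $v_n$ by $\eta^{(h_n-d_n)/2}$, with the following exponents.

- $h_1=h_{11}=0$, $h_n=2$ for the other $n\le13$, and $h_n=h_{n-1}+h_{n-2}$ for $n\ge14$.
- $d_1=d_2=0$ and $d_{n+2}=d_{n+1}+d_n+2\varsigma_n$. Here $\varsigma_3=\varsigma_5=\varsigma_6=\varsigma_7=1$, $\varsigma_4=-1$, and all other $\varsigma_n$ vanish.

The monomials $A_n$ and $B_n$ then have orders $\frac12(h_n+h_{n+1}+h_{n+2})\pm\varsigma_n$. The term that a monomial produces in shell $j$ has the order of the monomial minus $h_j$. This gives

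$$D=D_0+\eta D_1+\eta^2D_2+\cdots ,$$

where $D_1$ consists of all terms of triads 2 and 8. The field $D_0$ has five parts.

**Left oscillators.** These obey

$$\dot u_2=\beta_1v_1u_3,\qquad \dot u_3=\gamma_1u_1u_2\tag{3}$$

and the conjugate equations. Their frequencies, meaning eigenvalues, are $\pm\mu$ with $\mu^2=\beta_1\gamma_1I_1$.

**Right oscillators.** The *driving* quadruplet obeys

$$
\begin{aligned}
\dot v_9&=-\alpha_9v_{11}u_{10},& \dot u_{10}&=\beta_9u_{11}v_9+\alpha_{10}v_{11}u_{12},\\
\dot u_{12}&=\gamma_{10}u_{11}u_{10}+\beta_{11}v_{11}u_{13},& \dot u_{13}&=\gamma_{11}u_{11}u_{12}.
\end{aligned}\tag{4}
$$

The *driven* quadruplet $(u_9,v_{10},v_{12},v_{13})$ obeys the conjugate equations. The squared frequencies are $I_{11}$ times the roots of

$$\Delta(\ell)=(\ell-\pi_1)(\ell-\pi_3)-\pi_2\ell,\qquad (\pi_1,\pi_2,\pi_3)=(-\alpha_9\beta_9,\ \alpha_{10}\gamma_{10},\ \beta_{11}\gamma_{11}).$$

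Since $\pi_1\pi_3<0$, the frequencies are $\pm\nu$ and $\pm r\nu$, with $r\neq0$ purely imaginary.

**The core.** Let $z$ denote the eight variables of shells 4, 5, 7 and 8. Put

$$
\begin{aligned}
(X,X_1,X_2,X_3)&=(u_4,\ \alpha_4u_6v_5,\ -\alpha_4\alpha_5u_6^2v_7,\ \alpha_4\alpha_5\beta_6u_6^3v_8),\\
(Y,Y_1,Y_2,Y_3)&=(u_8,\ \gamma_6u_6u_7,\ \gamma_5\gamma_6u_6^2u_5,\ \beta_4\gamma_5\gamma_6u_6^3v_4),
\end{aligned}
$$

and $a=\gamma_3\gamma_5\gamma_6u_6^2u_3$, $b=\alpha_4\alpha_5\alpha_7u_6^2v_9$. The monomials $B_3,A_4,B_5,B_6,B_7$ give

$$
\begin{aligned}
\dot X&=X_1,&\dot X_1&=X_2,&\dot X_2&=X_3+bY,&\dot X_3&=-\kappa bY_1,\\
\dot Y&=Y_1,&\dot Y_1&=Y_2,&\dot Y_2&=Y_3+aX,&\dot Y_3&=-\kappa aX_1 .
\end{aligned}\tag{5}
$$

**The back reaction.** The same monomials add $-\alpha_3u_4v_5$ to $\dot v_3$ and $\gamma_7u_7u_8$ to $\dot u_9$. They also give

$$D_0v_6=-\gamma_4v_4v_5-\beta_5u_5v_7-\alpha_6u_7v_8 .$$

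**The tail.** For $n\ge14$ we have $\dot u_n=\gamma_{n-2}u_{n-2}u_{n-1}$ and its conjugate.

Both $D_0$ and $D_1$ annihilate the seven *constants*

$$u_1,\ v_1,\ u_6,\ u_{11},\ v_{11},\qquad c=u_{14}-\frac{\gamma_{12}u_{13}^2}{2\gamma_{11}u_{11}},\qquad \bar c=v_{14}-\frac{\gamma_{12}v_{13}^2}{2\gamma_{11}v_{11}} .$$

Under $z\to-z$ the field $D_0$ is even and $D_1$ is odd. The restriction of $D_0$ to $z=0$ will be called the *outer flow*.

## V. The driven core

In this section $a\propto e^{\mu t}$ and $b\propto e^{\nu t}$, with $\nu/\mu$ an indeterminate. A *form* is a homogeneous polynomial in $z$ whose coefficients are finite sums of exponentials $e^{(j\mu+l\nu)t}$, $j,l\in\mathbb C$. It is *exact* if it is the time derivative of a form along (5).

Give that exponential the *charge* $j-l$. Give the $X$ variables charge 0 and the $Y$ variables charge 1. The derivative preserves charge, so exactness can be tested one charge at a time. Each lemma below also holds with $(X,a,\mu)$ and $(Y,b,\nu)$ exchanged.

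Scale time so that $\mu=1$, and put $\sigma=1+\nu$ and $s=ab$. In the variables $X_i$ and $Y_i/a$,

$$\frac d{dt}=\mathcal D+\sigma s\,\partial_s ,$$

where $\mathcal D$ is a linear vector field whose coefficients depend only on $s$ and $\kappa$. Finding a primitive is thus a linear problem over $\mathbb C(\sigma)$, and we may expand at $\sigma=0$.

The eigenvalues $p$ of the linear system $\mathcal D$ solve $s=S(p)$, where

$$S=\frac{p^4(p+1)^4}{(\theta p+1)(\theta p-\kappa)}=\frac{(\xi^2-\frac14)^4}{\theta^2\xi^2-(1-\frac\theta2)^2},\qquad \xi=p+\tfrac12 .\tag{6}$$

Where $S\ne0,\infty$, there is a unique eigenvector $z_p$ with $X=1$. It is rational in $p$.

**Lemma 1.** *No nonzero form of positive degree is conserved.*

*Proof.* We may take the form to be $a^ns^jP$, with $P$ a Laurent polynomial in $s$. Write $P=P_0+\sigma P_1+\cdots$ with $P_0\neq0$. Then

$$(\mathcal D+n)P_0=0,\qquad(\mathcal D+n)P_1+(s\partial_s+j)P_0=0.\tag{7}$$

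Regard $S$ as a function of $\zeta=\xi^2$. It has a critical point at $\zeta=\frac14$, where $S=0$. If $\theta\ne0$ it has one more, at $3\theta^2\zeta=4(1-\frac\theta2)^2-\frac{\theta^2}4$, where $S>0$ because $\theta<1$. The value of $S$ at $\zeta=0$ is negative, and hence regular. Near this value $\zeta$ is a local coordinate. Two eigenvalues $-\frac12\pm\sqrt\zeta$ merge into a Jordan block, and the other six remain simple.

Choose holomorphic coordinates $(z_1,z_2,z')$ in which the block reads

$$(\mathcal D+\tfrac12)z_1=z_2,\qquad(\mathcal D+\tfrac12)z_2=\zeta z_1,$$

and the six $z'$ are eigencoordinates. The other eigenvalues are holomorphic in $\zeta$. The first equation of (7) therefore forces $z_\pm=z_2\pm\sqrt\zeta z_1$ to occur with equal powers:

$$P_0=\sum f_{l\mathbf m}(\zeta)\,Q^lz'^{\mathbf m},\qquad Q=z_+z_-=z_2^2-\zeta z_1^2 .$$

Setting $z_1=0$ shows that each $f_{l\mathbf m}$ is holomorphic.

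Take the coefficient of an occurring monomial $Q^lz'^{\mathbf m}$ in the second equation of (7). The term with $P_1$ contributes nothing. Neither do the other monomials of $P_0$, since replacing one eigencoordinate by another changes the eigenvalue. The coefficient of $z_+z_-$ in $\partial_\zeta Q=-z_1^2$ is $1/(2\zeta)$. Hence

$$f_{l\mathbf m}'+\Big(\frac l{2\zeta}+\text{holomorphic}\Big)f_{l\mathbf m}=0 .$$

This has no nonzero holomorphic solution unless $l=0$.

So at $s=S(p)$ the derivative of $P_0$ along $z_p$ vanishes for $p$ near $-\frac12$. By rationality it vanishes for all $p$. The eigenvectors span the space for generic $s$, so $P_0$ is independent of $z$, a contradiction. ∎

**Lemma 2.** *If $n\in\{0,-2,-3\}$ or $n\notin\mathbb R$, then $a^{-n}X$ is not exact. Nor is $a^2Y_3$.*

*Proof.* Take unit amplitudes for $a$ and $b$, and let $X^p,Y^p$ be the coefficients of $e^{pt}$ in a formal solution of (5). Then

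$$(p+1)^4Y^{p+1}=(\theta p+1)X^p,\qquad(p+\sigma)^4X^{p+\sigma}=(\theta(p+1)+\nu)Y^{p+1}.\tag{8}$$

Start from $X^n=1$ and solve on $p\in n+\sigma\mathbb Z$. Going upward, no divisor vanishes, since $n\ne-1$. Going downward, a divisor vanishes only if $n$ is a nonnegative integer and $\theta=1/(n+1)$, which is excluded.

An exact linear form has zero constant term on this solution, whereas $a^{-n}X$ has constant term 1. For $a^2Y_3$ take $n=-3$ and use $\dot Y_3=-\kappa a\dot X$. ∎

**Lemma 3.** *If $n=-1$ or $n\notin\mathbb R$, then $a^nX^2$ is not exact.*

*Proof.* A primitive $a^nP$ satisfies $(\mathcal D+n+\sigma s\partial_s)P=X^2$. If $P$ had a pole at $\sigma=0$, its leading coefficient would be annihilated by $\mathcal D+n$. This would require $S(p)\equiv S(-n-p)$. But $S(p)=S(-1-p)$, and $S$ is not periodic.

We may therefore set $\sigma=0$. Evaluating the associated bilinear form on two eigenvectors gives

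$$(p+p'+n)P(z_p,z_{p'})=1\qquad\text{whenever }S(p)=S(p')\ne0,\infty .$$

The choice $p=p'=-n/2$ is a contradiction, unless $n=-1$ and $S$ has a pole at $\xi=1$. In that case regard $S$ as a function of $\xi$. The difference $S(\xi+2)-S(\xi)$ changes sign on $(1,\infty)$. At one of its zeros, the pair $\xi+2,-\xi$ gives the contradiction. ∎

The form $aX\dot X$ is exact for some $\theta\neq0$. The next lemma deals with these values.

**Lemma 4.** *Let $\theta\ne0$ and $\dot\Phi=aX\dot X$. There is no constant $C$ for which both*

$$a^2(\partial\Phi/\partial Y_3-CX)\qquad\text{and}\qquad a^2(\partial\Phi/\partial X-CY_3)$$

*are exact.*

*Proof.* By Lemma 1, $\Phi$ is unique and has charge 1. Put $\Lambda=\partial\Phi/\partial Y_3$ and $\tilde\Lambda=\partial\Phi/\partial X_3$. Differentiating $\dot\Phi=aXX_1$ with respect to the eight variables and eliminating gives

$$\partial_t^4\Lambda=b(\kappa\nu-\theta\partial_t)\tilde\Lambda,\qquad\partial_t^4\tilde\Lambda=a(\kappa-\theta\partial_t)\Lambda+aX,\qquad\partial_t\frac{\partial\Phi}{\partial X}=a(\dot\Lambda+\dot X).\tag{9}$$

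On the solution (8) with $X^p=1$, let $\phi(p)$ be the coefficient of $e^{pt}$ in $\Lambda$. It is rational in $p$ and $\sigma$. If $C$ exists, the solutions with $n=-2$ and $n=-3$ give $C=\phi(-2)$ and $C=-(\phi(-3)+1)/\kappa$. Thus

$$\kappa\phi(-2)+\phi(-3)+1=0.\tag{10}$$

Put $\tau=1/\theta$ and $q=\tau-\frac12$, and regard $\psi=(\kappa-\theta p)\phi$ as a function of $\xi$. Equations (8) and (9) give

$$\frac{(\xi+q)(\xi-q+\tau\sigma)}{(\xi-q+\sigma)(\xi+q-(\tau-1)\sigma)}\,\psi(\xi+\sigma)-\psi(\xi)=1.\tag{11}$$

This fails at $\sigma=0$ unless $\Phi$ has a pole there. Let $aP_0$ be the leading coefficient of $\Phi$. Then $(\mathcal D+1)P_0=0$, so for generic $s$ the form $P_0$ pairs $z_p$ only with $z_{-1-p}$. This pairing is a nonzero even function of $\xi$.

At $\sigma=0$, the response of $X$ to a unit forcing $e^{pt}$ of $Y_3/a$ is $s/[(\theta p+1)(S(p)-s)]$. Its residues are the coefficients of the $Y_3/a$ direction in the basis $z_p$. The leading coefficient of $\psi$ is therefore

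$$R=-2S\,P_0(z_p,z_{-1-p})/S',$$

which is odd in $\xi$ and nonzero.

If the pole were multiple, (11) would give $R\propto(q^2-\xi^2)^{1-\tau}$, which is even. So the pole is simple, and

$$R'+\frac{2(\tau-1)\xi}{\xi^2-q^2}R=1,\qquad R=(q^2-\xi^2)^{1-\tau}\int_0^\xi(q^2-x^2)^{\tau-1}dx .$$

The function $R$ must be rational. For negative integer $\tau$ it contains a logarithm. For noninteger $\tau$ the equation allows no finite pole and forces $R(\pm q)=0$, so $R$ is an odd polynomial of degree $2-2\tau\ge3$. Hence

$$\tau\in\{2,3,\dots\}\cup\{-\tfrac12,-\tfrac32,\dots\}.$$

Suppose $\tau\ne2,3$. Then $S$ is finite and nonzero at $p=-2,-3$, so the limit $\sigma\to0$ is regular there, and (10) implies

$$\frac{\tau-1}{\tau+1}R(\tfrac32)+\frac\tau{\tau+2}R(\tfrac52)=0 .$$

This is false in every case:

- For $\tau\ge4$ or $\tau\le-\frac52$ we have $|q|\ge3$, and both terms are positive.
- For $\tau=-\frac12$ we have $R=\xi(1-\xi^2)$, and the sum is $10$.
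- For $\tau=-\frac32$ we have $R=\xi(4-\xi^2)(6-\xi^2)/24$, and the sum is $15/8$.

For $\tau=2,3$ put $T=\prod_{j=1}^{\tau-1}(\xi+q-j\sigma)(\xi-q+j\sigma)$. By (11), $U=T\psi$ satisfies $U(\xi+\sigma)-U(\xi)=T$. So $U$ is a polynomial in $\xi$, and

$$\sigma U\to\int_0^\xi(x^2-q^2)^{\tau-1}dx\qquad(\sigma\to0).$$

The limit is nonzero at $\xi=-q$, where $T$ has order $\sigma^{\tau-1}$. Hence $\phi(-\tau)$ has a pole of order $\tau\ge2$ in $\sigma$. The other value of $\phi$ in (10) has at most a simple pole, so (10) fails again. ∎

## VI. The first fourteen shells

Let $K$ be the algebraic closure of the field generated by the seven constants. For $m\geq14$, let $\mathcal R_m$ be the polynomial ring over $K$ in the remaining variables of shells $1,\dots,m$. Define

$$\mathcal S_m=\{\Psi_0+\eta\Psi_1:\ \Psi_0,\Psi_1\in\mathcal R_m,\ \Psi_0\text{ even and }\Psi_1\text{ odd in }z\},\qquad\eta^2=0,$$

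with the derivation $\nabla=D_0+\eta D_1$.

If $\theta\ne0$, put $\mathcal B=K$. If $\theta=0$, write the scaled $G$ as $\eta^2(G_0+\eta G_1+\cdots)$ and put $\mathcal B=K[G_0+\eta G_1]\subset\mathcal S_{14}$. The restriction $\hat G=G_0|_{z=0}$ is a quadratic form in the oscillators, with left part proportional to $A_1+B_1$.

**Proposition.** *Let $14\le m\le N$, $\Psi\in\mathcal S_m$ and $e_i\in\mathcal B$. If*

$$\nabla\Psi=e_0+e_1u_m+e_2v_m+e_3u_mu_{m-1}+e_4v_mv_{m-1},\tag{12}$$

*then all $e_i$ vanish and $\Psi\in\mathcal B$.*

This section treats $m=14$.

**The special orbit.** We describe outer orbits by the amplitudes of their exponentials, taken as indeterminates. On the *special orbit*, $u_3\propto e^{\mu t}$, $v_9\propto e^{\nu t}$, and $u_9$ has only the frequencies $\pm r\nu$. All other amplitudes are generic. We reach it by multiplying the unwanted amplitudes by $\delta$ and letting $\delta\to0$.

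It follows that *a $D_0$-invariant in $\mathcal R_{14}$ that vanishes at $z=0$ is zero*. Otherwise its lowest term in $z$, taken at lowest order in $\delta$, would contradict Lemma 1.

**A linear problem.** Set $\eta=0$ and $z=0$ in (12), and take the zero-frequency part $\langle\cdot\rangle$. This gives

$$e_0+e_1\langle u_{14}\rangle+e_2\langle v_{14}\rangle=0 .$$

The functions $\langle u_{14}\rangle$, $\langle v_{14}\rangle$ and $\hat G$ are algebraically independent, so $e_0=e_1=e_2=0$.

The products $u_{13}u_{14}$ and $v_{13}v_{14}$ are odd in the right oscillators. They therefore have no zero-frequency part. Let $W$ and $\bar W$ be their zero-mean primitives under the outer flow, and expand

$$\Psi-e_3W-e_4\bar W=f+F_2+\eta F_1+\cdots,$$

where $f$, $F_1$ and $F_2$ have degrees 0, 1 and 2 in $z$. Then $f$ is an outer invariant. Along an outer orbit the $e_i$ are constant. The covector

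$$\omega=df+e_3\,dW+e_4\,d\bar W$$

has three properties.

(a) It annihilates the vector field of the left oscillators, because $\mu$ and $\nu$ are independent.

(b) By the terms of (12) quadratic in $z$,
$$\dot F_2=\alpha_3u_4v_5\,\omega_{v_3}-\gamma_7u_7u_8\,\omega_{u_9}-(D_0v_6)\,\omega_{v_6}.$$

(c) By the terms of order $\eta$ linear in $z$, the form $\omega(D_1)+\sum_z(D_1z)\,\partial F_2/\partial z$ is exact.

Now allow, in place of $df$, any solution of the adjoint outer equations, together with any constants $e_3,e_4$. The triples satisfying (a)–(c) form a finite-dimensional vector space.

Its dimension on the generic orbit is at most its dimension on the special orbit. To see this, choose a basis that is regular and independent at $\delta=0$. By Lemma 1, neither $F_2$ nor the primitive in (c) can have a pole in $\delta$. So (a)–(c) pass to the limit.

We now show that on the special orbit the dimension is 0 if $\theta\ne0$, and at most 1 if $\theta=0$. On each right quadruplet, $\omega$ solves a tridiagonal system. Its source lies in shell 13 and is $e_3\,d(u_{13}u_{14})$ or $e_4\,d(v_{13}v_{14})$. Thus a frequency absent from the shell-9 component is absent from the whole quadruplet and from the source.

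**Condition (b).** We have $u_4v_5\propto X\dot X$ and $u_7u_8\propto Y\dot Y$.

- The component $\omega_{v_3}$ has frequencies $\pm\mu$, which give charges $\pm1$.
- The component $\omega_{u_9}$ has frequencies $n\nu$ with $n\in\{\pm1,\pm r,0,\pm2r\}$, which give charges $2-n$.
- The last term has charge 1.

After integration by parts, Lemma 3 removes the frequency $-\mu$ and every $n$ except 0 and 1. The absence of $n=2r$ gives $e_4=0$, which removes $n=0$ as well. So $\omega_{v_3}\propto u_3$ and $\omega_{u_9}\propto v_9$.

We next subtract two quadratic quantities $\sum w_nI_n$ with $w_1=w_{11}=0$. Take $w_n$ proportional to $\rho^n-\rho$ up to a matching shell, and to $\rho^n-\rho^{11}$ from that shell on. Matching at shell 3 and at shell 9 gives leading terms $M_1$ and $M_2$. By (2), after normalisation,

$$D_0M_i=0,\qquad D_1M_1=A_2-B_2,\qquad D_1M_2=A_8-B_8 .$$

The right sides cannot vanish, since no nonzero combination of $E$ and $H$ has two zero weights. For the same reason the two pairs $(w_6,w_9)$ are independent. With differentials taken at $z=0$, we can therefore write

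$$\omega=m_1dM_1+m_2dM_2+\omega',\qquad\omega'_{v_6}=\omega'_{u_9}=0,\qquad\omega'_{v_3}=\Gamma u_3 .$$

The covector $\omega'$ satisfies (a), and it satisfies (b) with a form $F_2'$. This form vanishes if $\Gamma=0$. Otherwise it is a nonzero multiple of the $\Phi$ in Lemma 4.

**Condition (c).** Put $x=u_3$, $y=v_3=y_+e^{\mu t}+y_-e^{-\mu t}$ and $\chi=\omega'_{u_3}$. Condition (a) says that $\chi-\Gamma y$ has zero Wronskian with $x$. Hence

$$\chi=\Gamma y+\chi_0e^{\mu t}.$$

Define $[y,\chi]=y\dot\chi+\kappa\dot y\chi$ and $C_0=\alpha_2\gamma_1/\beta_1$. Eliminating shell 2 by (3) and its adjoint, triad 2 contributes

$$
\begin{aligned}
&\frac1{\gamma_1v_1}\Big\{y\dot y\Big(\gamma_2\frac{\partial F_2'}{\partial v_4}-m_1u_4\Big)-C_0[y,\chi]u_4\Big\}\\
+\,&\frac1{\gamma_1u_1}\Big\{x\dot x\Big(\gamma_2\frac{\partial F_2'}{\partial u_4}-m_1v_4\Big)-C_0\Gamma[x,x]v_4\Big\}.
\end{aligned}\tag{13}
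$$

The first line has charges $0,\pm2$, and the second has charge 3. Triad 8 contributes

$$
\Big\{\alpha_8v_9u_{10}\frac{\partial F_2'}{\partial u_8}+m_2A_8\Big\}-\Big\{\alpha_8u_9v_{10}\frac{\partial F_2'}{\partial v_8}+m_2B_8\Big\}-\frac{\gamma_8}{\beta_9u_{11}}[u_9,\omega'_{v_9}]\,u_8 .\tag{14}
$$

The first brace has charge $-2$. The second has non-real charges, because $u_9v_{10}\propto u_9\dot u_9$ has only the frequencies $\pm2r\nu$. The frequencies of $\omega'_{v_9}$ lie in $\nu\{\pm1,\pm r,0,2\}$, so the last term has charges that are non-real or equal to 1. Thus charges 0, 2 and 3 occur only in (13).

Let $\theta\ne0$. The charge-0 part of (13) is a nonzero multiple of $\theta\chi_0y_-X$. Lemma 2 gives $\chi_0=0$. If $\Gamma\ne0$, the parts of charge 2 and 3 are then the two forms of Lemma 4, with the same constant $C$. Hence $\Gamma=0$.

Now let $\Gamma=0$, with any $\theta$, so that $F_2'=0$. We apply Lemma 2 three times:

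- Charge 3 gives $m_1=0$.
- Charge 2 then gives $\chi_0=0$, so (13) vanishes.
- Charge $-2$ then gives $m_2=0$.

Only the last term of (14) remains. Suppose $\omega'_{v_9}\ne0$. Choose one of its frequencies $n\nu$ with $|\mathrm{Im}\,n|$ maximal, and choose the sign of $r$ so that $\mathrm{Im}\,n\,\mathrm{Im}\,r\ge0$. The non-real frequency $(n+r)\nu$ then occurs in $[u_9,\omega'_{v_9}]$ exactly once, with the factor $n+\kappa r\neq0$. This contradicts Lemma 2.

So $\omega'_{v_9}=0$, and therefore $e_3=0$ and $\omega=0$. A solution is thus determined by $\Gamma$, which proves the bound on the dimension.

**Conclusion for $m=14$.** On the generic orbit we obtain $e_3=e_4=0$. If $\theta\ne0$, then $df=0$. If $\theta=0$, the solution space is spanned by $d\hat G$, so $df$ is parallel to $d\hat G$. The level sets of $\hat G$ are irreducible, so $f\in K[\hat G]$.

Subtract the corresponding element of $\mathcal B$ from $\Psi$. The even part of the remainder is a $D_0$-invariant vanishing at $z=0$, so it is zero. The odd part is then such an invariant too. Hence $\Psi\in\mathcal B$.

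## VII. The remaining shells

Let $m\ge15$ and assume the Proposition for $m-1$. On $\mathcal S_m$ the derivatives with respect to $u_m$ and $v_m$ commute with $\nabla$.

We first claim that if $\Theta\in\mathcal S_m$ and

$$\nabla\Theta=e+e'u_{m-1}+e''v_{m-1},\qquad e,e',e''\in\mathcal B,$$

then the right side vanishes and $\Theta\in\mathcal B$. We use induction on the degree of $\Theta$ in $(u_m,v_m)$. Both derivatives of $\Theta$ are annihilated by $\nabla$, so they lie in $\mathcal B$. Thus $\Theta$ is a $\mathcal B$-linear combination of $u_m$ and $v_m$, plus an element of $\mathcal S_{m-1}$. That element satisfies (12) for $m-1$, and the claim follows.

Applying the claim to the two derivatives of (12) gives $e_1=e_2=e_3=e_4=0$. Applying it to $\Psi$ itself completes the proof of the Proposition. ∎

We also note that *$D_0$ has no nonzero odd invariant in $\mathcal R_N$*. Repeated differentiation with respect to the highest tail variable present would produce one in $\mathcal R_{14}$.

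## VIII. The leading term of an invariant

Let $F\ne0$ be a polynomial invariant of (1). We may assume that it has a definite degree and momentum. After scaling, write it as a power of $\eta$ times $F^{(0)}+\eta F^{(1)}+\cdots$, with $F^{(0)}\ne0$.

The leading term $F^{(0)}$ is $D_0$-invariant and hence even. Together with the odd part of $F^{(1)}$ it forms an element of $\mathcal S_N$ annihilated by $\nabla$. The Proposition gives

$$F^{(0)}=P=\sum_j\varphi_jG_0^j,\qquad\varphi_j\in K,$$

with only $j=0$ present when $\theta\ne0$. The coefficients of $(u_2v_3)^j$ and $(v_2u_3)^j$ show that $u_1^j\varphi_j$ and $v_1^j\varphi_j$ are polynomials in the seven constants. So $\varphi_j$ is one as well.

Subtract $P$, with $G_0$ replaced by the full scaled $G/\eta^2$. The remainder $\eta\tilde F_1+\eta^2\tilde F_2+\cdots$ satisfies

$$D_0\tilde F_1=0,\qquad D_0\tilde F_2+D_1\tilde F_1+\sum_C(D_2C)\frac{\partial P}{\partial C}=0,$$

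where $C$ runs over the seven constants. Since $\tilde F_1$ is even, $D_1\tilde F_1$ vanishes at $z=0$. So does $D_2u_6$.

To average this equation we need tail solutions without secular terms. Let $w_{\pm1},w_{\pm r}$ be the driving eigencoordinates, normalised to have sum $u_{13}$. Consider the two involutions $w\to-w$ and $w_n\leftrightarrow w_{-n}$. Zero-frequency monomials are even under both.

The parities of $u_{12},u_{13},u_{14}$ are $(-,-),(-,+),(+,+)$. If zero-mean primitives are taken at each step, this pattern repeats with period three. So $u_{n-2}u_{n-1}$ never has a zero-frequency part, and the tail can be solved by polynomials in the $w_n$. The same holds for the conjugate tail. On these solutions,

$$\sum_C\langle D_2C\rangle\frac{\partial P}{\partial C}(\hat G)=0.\tag{15}$$

**The constants $c$ and $\bar c$.** We have

$$
\begin{aligned}
D_2u_{11}&=\gamma_9u_9u_{10}+\beta_{10}v_{10}u_{12}+\alpha_{11}v_{12}u_{13},\\
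D_2c&=\beta_{13}v_{13}u_{15}-\frac{\beta_{12}\gamma_{12}}{\gamma_{11}u_{11}}v_{12}u_{13}u_{14}+\frac{u_{14}-c}{u_{11}}D_2u_{11}.
\end{aligned}
$$

Grade (15) by the degree in the driving quadruplet minus the degree in the driven one. The form $\hat G$ has grade 0, and only $\langle D_2c\rangle$ has a part of grade 2.

To evaluate that part, put the driven quadruplet in its mode $e^{-\nu t}$. Then $\langle v_{13}u_{15}\rangle=\gamma_{13}\langle v_{13}u_{13}u_{14}\rangle/\nu$. The part of grade 2 therefore has the form

$$\langle e^{-\nu t}u_{13}^2\,\Pi(\partial_t)u_{13}\rangle .$$

The polynomial $\Pi$ has degree exactly two, with leading term coming from $u_9u_{10}$. The coefficients of $w_1^2w_{-1}$ and $w_1w_rw_{-r}$ are

$$2\Pi(\nu)+\Pi(-\nu)\qquad\text{and}\qquad2[\Pi(\nu)+\Pi(r\nu)+\Pi(-r\nu)].$$

If both vanished, the even part of $\Pi$ would agree at $\nu$ and $r\nu$. This is impossible because $r^2\ne1$. Hence $\partial P/\partial c=0$. By conjugation, $\partial P/\partial\bar c=0$.

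**The phases of shells 1 and 11.** Two combinations of $E$ and $H$ have the leading terms $I_1$ and $I_{11}$. Their conservation gives $\langle D_2I_1\rangle=\langle D_2I_{11}\rangle=0$. So (15) becomes

$$\sum_{n=1,11}\frac{\langle D_2u_n\rangle}{u_n}\,(u_n\partial_{u_n}-v_n\partial_{v_n})P=0 .$$

The first mean is $\alpha_1\langle v_2u_3\rangle\ne0$. The second involves only the right oscillators, so setting these to zero shows that the first summand vanishes.

To see that the second mean is nonzero, put $u_{11}=v_{11}=1$. Solving (4) for a pair of modes with frequencies $\pm\sqrt\ell$, we find that it is proportional to

$$\mathcal N(\ell)=-\alpha_9\gamma_9\ell+\frac{\beta_{10}}{\alpha_{10}}\ell(\ell-\pi_1)+\frac{\alpha_{11}\gamma_{11}}{\alpha_{10}^2}(\ell-\pi_1)^2 .$$

The ratio $\mathcal N/\Delta$ equals $-k_9^2/k_{10}^2$ at $\ell=0$ and $+k_9^2/k_{10}^2$ at $\ell=\pi_1$. So $\mathcal N$ cannot vanish at both roots of $\Delta$. Hence $P$ is a polynomial in $I_1$, $I_{11}$, $u_6$ and $G_0$.

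**The constant $u_6$.** The momentum of $F$ is now $jg^6$, where $j\ge0$ is the power of $u_6$ in $P$. The conjugate of $F$ is also an invariant and has the opposite momentum. The same argument applies to it, so $j=0$.

Thus $F^{(0)}$ is the leading term of a homogeneous polynomial in $E$ and $H$, and in $G$ when $\theta=0$. Subtracting that polynomial from $F$ preserves the degree and raises the order in $\eta$. Only finitely many orders occur in a given degree, so the process ends with zero. This proves the Theorem. ∎

## IX. Summary

For $N\ge15$ and $\epsilon<1$, $\epsilon\neq0$, the known inviscid invariants of the Sabra model are complete. The assertion in [3] about orders above three holds in a stronger form: every such invariant, local or not, is a polynomial in the quadratic and cubic ones.

At the golden values the model has $N$ degrees of freedom but only three independent analytic integrals, so it is not Liouville integrable by such integrals. Since the flow preserves volume, every invariant measure with a real analytic density has a density functionally dependent on $E$ and $H$, or on $E$, $H$ and $G$.

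The proof does not cover $\epsilon\ge1$, $\epsilon=0$ or $N<15$. Some lower bound on $N$ is necessary, because for $N=3$ the cubic $A_1+B_1$ is conserved for every $\epsilon$.
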